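\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bA}{\mathbb A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dpt}{\partial_t}
\newcommand{\loc}{\mathrm{loc}}
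\newcommand{\pw}{\mathrm{pw}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Global discontinuous solutions: a short proof]{A Short Proof of Global Existence for the Compressible Two-Phase Model with a Sharp Interface and Density-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two immiscible compressible fluids in $\R^3$, each with its own pressure law and density-dependent viscosities. They are separated by a $\cC^{1+\alpha}$ surface, on either side of which the density is $\alpha$-H\"older continuous. Zodji proved that small data generate a unique global solution and that the interface and the density keep their regularity. We give a short proof of this theorem. In Lagrangian coordinates, the solution is obtained for all times at once by a contraction argument based on one estimate for a linear system. The proof needs no local existence theory, no approximation of the data, no commutator estimate and no estimate on a moving surface. The two alternative hypotheses on the viscosity in the original statement are replaced by a single weaker one.
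\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two immiscible compressible fluids that fill $\R^3$ and share one velocity field are governed by
\begin{equation}\label{eq:system}
\begin{cases}
\dpt c+u\cdot\nabla c=0,\\
\dpt\rho+\dvg(\rho u)=0,\\
\dpt(\rho u)+\dvg(\rho u\otimes u)=\dvg\Pi,
\end{cases}
\qquad
\Pi=2\mu(\rho,c)\D u+\big(\lambda(\rho,c)\dvg u-P(\rho,c)+\widetilde P\big)I_3 .
\end{equation}
Here $c$ marks the phase, $\rho$ is the density, $u$ is the velocity, $\D u$ is its symmetric gradient, and the constant $\widetilde P>0$ is the equilibrium pressure. By a weak solution we mean a solution in the sense of distributions with $0\le c\le1$ and $\rho\ge0$. The first equation is read as $\dpt c+\dvg(cu)=c\dvg u$.

Zodji \cite{Z3} showed that, for small data, a $\cC^{1+\alpha}$ interface between the phases stays $\cC^{1+\alpha}$ for all time. Our purpose is to give a much shorter proof of that result. We state it in Section~\ref{sec:main} and discuss earlier work in Section~\ref{sec:review}.

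\subsection{Main result}\label{sec:main}

\subsubsection*{\textbf{Assumptions on the pressure and viscosity laws}}
For $c\in\{0,1\}$, the functions $P(\cdot,c)$, $\mu(\cdot,c)$ and $\lambda(\cdot,c)$ belong to $W^{2,\infty}_\loc((0,\infty))$ and satisfy
\[
\mu>0,\qquad \lambda\ge0,\qquad \partial_\rho P>0 .
\]
As in \cite{Z3}, the equilibrium densities $\widetilde\rho(c)$, the total viscosity $\nu$ and the function $f$ are defined by
\[
P(\widetilde\rho(c),c)=\widetilde P,\qquad \nu=2\mu+\lambda,\qquad f(\rho,c)=\int_{\widetilde\rho(c)}^\rho\frac{\nu(r,c)}{r}\,dr .
\]
The last assertion of the theorem, and only that one, assumes that there are $\Psi_P,\Psi_\mu,\Psi_\lambda\in W^{2,\infty}_\loc$ such that
\begin{equation}\label{eq:structure}
P=\Psi_P(f),\qquad \mu=\Psi_\mu(f),\qquad \lambda=\Psi_\lambda(f).
\end{equation}

\subsubsection*{\textbf{Assumptions on the initial data}}
Fix $\alpha\in(0,1)$ and $p_0\in(1,6/5)$.

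\begin{definition}
Let $D$ be a bounded domain of class $\cC^{1+\alpha}$, let $\Sigma=\partial D$, and let $0<\theta\le\alpha$. We write $[g]_\theta$ for the sum of the $\theta$-H\"older seminorms of $g$ on $D$ and on $\R^3\setminus\overline D$. The space $\cC^\theta_{\pw,\Sigma}$ is normed by $\|g\|_{L^\infty}+[g]_\theta$. The jump $\jump g=g^+-g^-$ is the difference of the two traces of $g$ on $\Sigma$.
\end{definition}

Let $D_0$ be such a domain and let $\Sigma_0=\partial D_0$. We prescribe $(c,\rho,\rho u)_{|t=0}=(c_0,\rho_0,\rho_0u_0)$, where
\[
c_0=\mathbf 1_{D_0^c},\qquad \rho_0\in\cC^\alpha_{\pw,\Sigma_0},\qquad \inf\rho_0>0,\qquad u_0\in H^1 .
\]
We assume that $\rho_0u_0$ and $G_0:=P(\rho_0,c_0)-\widetilde P$ belong to $L^2\cap L^{p_0}$. If $\alpha<1/2$, we put $\check\alpha=1$. If $\alpha\ge1/2$, we assume that the initial stress $\Pi_0$ satisfies
\begin{equation}\label{eq:compat}
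\dvg\Pi_0\in\dot H^{-\check\alpha}\quad\text{for some }\check\alpha\in(0,3/2-\alpha).
\end{equation}
In both cases $\alpha+\check\alpha<3/2$.

Finally, let $M\ge1$ be any number with the following two properties.
\begin{itemize}
\item $\rho_0$, $\widetilde\rho(0)$ and $\widetilde\rho(1)$ take values in $[1/M,M]$, and $[\rho_0]_\alpha\le M$.
\item For $c\in\{0,1\}$, on the interval $[1/(2M),2M]$, the $W^{2,\infty}$ norms of $P,\mu,\lambda$ are at most $M$, and $\mu,\partial_\rho P\ge1/M$.
\end{itemize}
We write $\dot g=\dpt g+u\cdot\nabla g$ and $\sigma(t)=\min\{1,t\}$.

\begin{theorem}\label{th:main}
There are $\epsilon,\epsilon'>0$, depending only on $M$, $\alpha$, $p_0$ and $D_0$, such that if
\begin{equation}\label{eq:small}
\|G_0\|_{L^2\cap L^{p_0}}^2+\|\rho_0u_0\|_{L^2\cap L^{p_0}}^2+\|\nabla u_0\|_{L^2}^2\le\epsilon,
\qquad
\|\jump{\mu(\rho_0,c_0)}\|_{L^\infty(\Sigma_0)}\le\epsilon',
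\end{equation}
then \eqref{eq:system} has a global weak solution with the following properties.
\begin{enumerate}[\upshape(a)]
\item It satisfies
\begin{gather*}
P(\rho,c)-\widetilde P,\quad u,\quad \nabla u,\quad \sigma^{\frac{\check\alpha}2}\dot u,\quad \sigma^{\frac{1+\check\alpha}2}\nabla\dot u\ \in L^\infty(0,\infty;L^2),\\
\dot u,\quad \sigma^{\frac{\check\alpha}2}\nabla\dot u,\quad \sigma^{\frac{1+\check\alpha}2}\ddot u\ \in L^2((0,\infty)\times\R^3).
\end{gather*}
\item We have $\nabla u\in L^1(0,\infty;L^\infty)$. The flow of $u$ carries $D_0$ to a domain $D(t)$ of class $\cC^{1+\alpha}$, we have $c(t)=\mathbf 1_{D(t)^c}$, and
\[
\int_0^\infty\|\nabla u(t)\|_{\cC^\alpha_{\pw,\partial D(t)}}\,dt+\sup_{t\ge0}\|\rho(t)\|_{\cC^\alpha_{\pw,\partial D(t)}}<\infty .
\]
\item It is the only weak solution such that $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $\nabla u\in L^1(0,T;L^\infty)$ for every $T<\infty$.
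\item If \eqref{eq:structure} holds, then $\jump{P(\rho,c)}$ and $\jump{\nabla u}$ tend to zero exponentially fast in $L^\infty(\partial D(t))$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains the main theorem of \cite{Z3}. There one assumes either that $\mu(\rho_0,c_0)$ is uniformly close to a constant, or that $P=\Psi_P(f)$ and the jumps of both $\mu(\rho_0,c_0)$ and $P(\rho_0,c_0)$ are small. Each alternative implies the second inequality in \eqref{eq:small}.

In \cite[Section 4.2]{Z3} the thresholds are chosen in terms of the bounds on $\rho_0$, its piecewise H\"older seminorm and the geometry of $D_0$. The number $M$ makes this dependence explicit. Our thresholds do not involve the norm in \eqref{eq:compat}. Uniqueness in \cite{Z3} is also obtained for Lipschitz velocities, and the class in (c) contains every solution satisfying (a) and (b).
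\end{remark}

\begin{remark}
The proof rests on three observations.
\begin{itemize}
\item By interpolation, the data are small in $\cC^{\alpha/4}_{\pw,\Sigma_0}$. In Lagrangian coordinates the interface does not move. So at this lower exponent the problem is a small perturbation of one with piecewise constant coefficients. The exponent $\alpha$ is recovered afterwards.
\item If the acceleration is regarded as given, what remains of the unperturbed problem is a damped ordinary differential equation for the pressure. Its explicit solution gives all the H\"older bounds.
\item The time decay needed for $\nabla u\in L^1(0,\infty;L^\infty)$ can be proved for the \emph{linear} system with frozen coefficients. A single fixed point on $(0,\infty)$ therefore suffices, and the contraction inequality also gives uniqueness.
\end{itemize}
\end{remark}

\subsection{Review of known results}\label{sec:review}
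Smooth local solutions of the two-phase problem go back to Tani \cite{Tani}, and global ones near a flat interface were found by Jang, Tice and Wang \cite{JTW}. Finite-energy weak solutions with common constant viscosities were constructed by Vasseur, Wen and Yu \cite{VWY}. Solutions of intermediate regularity originate with Hoff \cite{Hoff95,Hoff02}. For constant viscosities, the propagation of density interfaces was studied further in \cite{DFP,LZ} and, for heat-conducting fluids, in \cite{FM}. For density-dependent viscosities, Zodji proved local well-posedness in \cite{Z1}, a global one-phase result in the plane in \cite{Z2}, and the global two-phase result in \cite{Z3}.

To our knowledge, the argument of \cite{Z3} is the only previous proof of that result. It is Eulerian. It combines the local theory of \cite{Z1}, commutator estimates that track the geometry of the moving surface, a hierarchy of nonlinear energy estimates, a duality argument near $t=0$, a bootstrap and a compactness argument.

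We use none of the lemmas of \cite{Z1,Z2,Z3}, but several ideas are borrowed.
\begin{itemize}
\item The effective viscous flux, the time-weighted estimates for the acceleration and the mechanism behind the decay of jumps are due to Hoff \cite{Hoff95,Hoff02}.
\item Formula \eqref{eq:lame}, which allows a variable bulk viscosity, appears in \cite{Z1}. The computation in Section~\ref{sec:jumps} follows \cite{Z2,Z3}. From \cite{Z3} we also take the use of the momentum at low frequencies, and the idea of absorbing $\|\nabla u\|_{L^1_tL^2_x}$ by interpolating between the plain and the weighted energy.
\item Lagrangian fixed points are used locally in time in \cite{Tani,Dan,Z1}, and globally in bounded domains by Danchin and Tolksdorf \cite{DT}. Bounding iterates in a strong norm while contracting in a weak one is classical \cite{Majda}.
\item Our decay argument combines Schonbek's Fourier splitting \cite{Sch} with negative Sobolev norms, as used by Guo and Wang \cite{GW}. Decay rates for Hoff's solutions were obtained in \cite{HW}.
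\end{itemize}
Beyond textbook analysis, the only result we quote is the H\"older estimate of Mateu, Orobitg and Verdera \cite{MOV} for even singular integrals on a fixed domain. The proof in \cite{Z3} relies on a quantitative estimate of the same kind \cite{GG}.

\subsubsection*{\textbf{Organization of the paper}}
Section~\ref{sec:statements} introduces the Lagrangian system and states three lemmas, which are proved in Section~\ref{sec:proofs}. Theorem~\ref{th:main} is deduced in Section~\ref{sec:final}. Appendix~\ref{sec:appendix} records two classical tools.

\section{Statement of a priori estimates}\label{sec:statements}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $L^p(E)$ for $L^p(0,\infty;E)$. We set $(\nabla v)_{ij}=\partial_jv_i$ and take the divergence of a matrix row by row. Unless stated otherwise, the positive constants $C$ and $\kappa$, and those hidden in $\lesssim$, depend only on $M,\alpha,p_0,D_0$.

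Put
\[
\beta=\alpha/4,\qquad \cC^\theta_\pw=\cC^\theta_{\pw,\Sigma_0},\qquad Z^\theta=L^6\cap\cC^\theta_\pw,\qquad Z=Z^\beta .
\]
Elements of $L^p(Z^\theta)$ are only required to be measurable with values in $L^6$. The norm of $Z^\theta$ is lower semicontinuous under convergence almost everywhere, so Minkowski's inequality and Fatou's lemma apply. We shall use
\begin{equation}\label{eq:product}
\|g_1g_2\|_{Z^\theta}\lesssim\|g_1\|_\infty\|g_2\|_{Z^\theta}+[g_1]_\theta\|g_2\|_\infty .
\end{equation}
Let $s=3/p_0-3/2\in(1,3/2)$ and $\gamma=(1+s)/4$, so that $1<2\gamma<s$. The weight $\omega(t)=t^{3/8}(1+t)^{\gamma/4}$ satisfies
\[
\sqrt t\le\omega(t)\le(1+t)^\gamma,\qquad 1/\omega\in L^2(0,\infty).
\]
Hence the space $L^2_\omega(E)$, normed by $\|\omega g\|_{L^2(E)}$, embeds in $L^1(E)$.

\subsubsection*{\textbf{The Lagrangian system}}
Given a matrix field $W(t,y)$, define
\[
F=I_3+\int_0^tW\,d\tau,\qquad J=\det F,\qquad B=JF^{-T},\qquad \varrho=\frac{\rho_0}J,\qquad k=\frac{\varrho\,\partial_\rho P(\varrho,c_0)}J .
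\]
Define also a symmetric tensor $\bA$, acting on matrices, by
\[
\bA Y:Y'=2J\mu(\varrho,c_0)\,\sym(YF^{-1}):\sym(Y'F^{-1})+J\lambda(\varrho,c_0)\,\tr(YF^{-1})\tr(Y'F^{-1}).
\]
We study the linear system
\begin{equation}\label{eq:linear}
\rho_0\dpt v=\dvg(\bA\nabla v-GB),\qquad \dpt G=-kB:\nabla v,\qquad (v,G)_{|t=0}=(u_0,G_0).
\end{equation}
If $W=\nabla v$, then $\dpt J=B:\nabla v$, and the second equation says that $G=P(\varrho,c_0)-\widetilde P$. In that case \eqref{eq:linear} is the Lagrangian form of \eqref{eq:system}; see Section~\ref{sec:euler}.

The reference coefficients are
\[
\mu_*=\mu(\widetilde\rho(1),1),\qquad \lambda_*=\lambda(\widetilde\rho(c_0),c_0),\qquad \nu_*=2\mu_*+\lambda_*,\qquad k_*=\widetilde\rho(c_0)\,\partial_\rho P(\widetilde\rho(c_0),c_0),
\]
and $\bA_*Y=2\mu_*\sym Y+\lambda_*(\tr Y)I_3$. Thus $\mu_*$ is constant, while $\lambda_*$, $\nu_*$ and $k_*$ are constant on each side of $\Sigma_0$. We collect the deviations from these values in the pointwise linear map $\Lambda=\Lambda[W]$ given by
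\[
\Lambda(Y,\Gamma)=\Big((\bA-\bA_*)Y-\Gamma(B-I_3),\ -(kB-k_*I_3):Y\Big).
\]

\subsubsection*{\textbf{Smallness}}
Let $\eta>0$ be small in terms of $M,\alpha,p_0,D_0$. It is decreased finitely many times below, and no constant depends on it. We assume that
\begin{equation}\label{eq:standing}
\begin{gathered}
N_0:=\|u_0\|_{H^1}+\|(\rho_0u_0,G_0)\|_{p_0}+\|(G_0,\rho_0-\widetilde\rho(c_0))\|_{L^2\cap Z}\le\eta^2,\\
|\mu(\widetilde\rho(1),1)-\mu(\widetilde\rho(0),0)|\le\eta .
\end{gathered}
\end{equation}
Section~\ref{sec:construction} shows that this follows from \eqref{eq:small}. The fixed point will be found in
\[
\cK=\Big\{W:\ \|(1+t)^\gamma W\|_{L^2(L^2)}+\|W\|_{L^2_\omega(Z)}\le\eta\Big\}.
\]
Every $W\in\cK$ satisfies $\|W\|_{L^1(L^2\cap Z)}\lesssim\eta$.

On each side of $\Sigma_0$, the coefficients $(\bA,B,k)$ are Lipschitz functions of $(\rho_0,F)$ on the convex set $[1/M,M]\times\{|F-I_3|\le1/10\}$. At $(\widetilde\rho(c_0),I_3)$ they equal $(\bA_*,I_3,k_*)$, except that a constant tensor of size $O(\eta)$ is added to $\bA_*$ in $D_0$. Consequently, if $W$ and $W'$ have norm $\lesssim\eta$ in $L^1(Z)$, then for all $t$
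\begin{equation}\label{eq:coef}
\begin{gathered}
\|\Lambda\|_{\cC^\beta_\pw}\lesssim\eta,\qquad \|\Lambda\|_2\lesssim\eta+\|W\|_{L^1(L^2)},\qquad [\Lambda]_\alpha\lesssim1+\|W\|_{L^1(Z^\alpha)},\\
|\dpt(\bA,B,k)|\lesssim|W|,\qquad |\Lambda[W]-\Lambda[W']|\lesssim\int_0^t|W-W'|\,d\tau .
\end{gathered}
\end{equation}
Moreover, $k$ is bounded above and below by positive constants. Since $2\|\D z\|_2^2\ge\|\nabla z\|_2^2$ and $\lambda_*\ge0$, we also have $\int\bA\nabla z:\nabla z\ge\kappa\|\nabla z\|_2^2$ for $z\in H^1$.

\subsection{Piecewise H\"older bounds}
The H\"older bounds come from the reference problem without inertia:
\begin{equation}\label{eq:static}
\dvg(\bA_*\nabla z-\Gamma I_3+H)=0,\qquad \dpt\Gamma+k_*\dvg z=g,\qquad \Gamma_{|t=0}=\Gamma_0 .
\end{equation}

\begin{lemma}\label{lem:holder}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $W\in\cK$, $t\ge0$ and $E\in\{L^6,Z\}$. If $\nabla z\in L^2$, $H\in L^2\cap E$ and $\dvg(\bA(t)\nabla z+H)=0$, then $\|\nabla z\|_E\lesssim\|H\|_E$.
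\item There is a linear operator $\cQ$ such that every solution of \eqref{eq:static} with $\nabla z,\Gamma,H,g\in L^1(0,T;L^2)$ is given by $(\nabla z,\Gamma)=\cQ(\Gamma_0;H,g)$. Let $E\in\{L^2,L^6,Z,Z^\alpha\}$, and let $\mathcal X$ be $L^1(0,T;E)$ or $L^2_\omega(0,T;E)$. Then $(Y,\Gamma)=\cQ(\Gamma_0;H,g)$ satisfies, uniformly in $T\in(0,\infty]$,
\[
\|(Y,\Gamma)\|_{\mathcal X}+\|\Gamma\|_{L^\infty(0,T;E)}\lesssim\|\Gamma_0\|_E+\|(H,g)\|_{\mathcal X}.
\]
\end{enumerate}
\end{lemma}

\subsection{Time-weighted energy estimates}
For a solution of \eqref{eq:linear}, set
\[
w=\dpt v,\qquad V=(\nabla v,G),\qquad U=\nabla\Delta^{-1}\dvg(\bA\nabla v-GB).
\]
Then $\dvg U=\rho_0w$ and $\nabla U=\nabla^2\Delta^{-1}(\rho_0w)$. Therefore \eqref{eq:linear} has the form \eqref{eq:static}, with $(H,g)=(-U,0)+\Lambda V$, and
\begin{equation}\label{eq:duhamel}
V=\cQ(G_0;-U,0)+\cQ(0;\Lambda V).
\end{equation}
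The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:linear}
For each $W\in\cK$, system \eqref{eq:linear} has a unique solution with $v,G\in\cC([0,\infty);L^2)$ and $\nabla v\in L^2_\loc([0,\infty);L^2)$. It satisfies
\begin{multline*}
\|(v,\nabla v,G,\sqrt t\,w)\|_{L^\infty(L^2)}+\|(1+t)^\gamma(\nabla v,w)\|_{L^2(L^2)}+\|\sqrt t\,\nabla w\|_{L^2(L^2)}\\
+\|(V,U)\|_{L^2_\omega(Z)}+\|G\|_{L^\infty(Z)}\lesssim N_0 .
\end{multline*}
\end{lemma}

The last lemma plays no part in the construction of the solution. It supplies the additional regularity asserted in the theorem.

\begin{lemma}\label{lem:higher}
In Lemma~\ref{lem:linear}, suppose that $W=\nabla v$. Then
\[
\sup_{t>0}\ \sigma^{\check\alpha}\big(\|w\|_2^2+t\|\nabla w\|_2^2\big)+\int_0^\infty\sigma^{\check\alpha}\big(\|\nabla w\|_2^2+t\|\dpt w\|_2^2\big)\,dt<\infty .
\]
Moreover, $\nabla v\in L^\infty((1,\infty)\times\R^3)$ and $U\in L^1(Z^\alpha)$.
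\end{lemma}

\section{Proofs of the a priori estimates}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:holder}}
Let $\cR=\Delta^{-1}\dvg\dvg$. Suppose that $\nabla z,H\in L^2$ and $\dvg(\bA_*\nabla z+H)=0$. Since $\mu_*$ is constant, this equation reads
\[
\mu_*\Delta z+\nabla\big((\mu_*+\lambda_*)\dvg z\big)+\dvg H=0 .
\]
We take its divergence and then substitute back, which gives
\begin{equation}\label{eq:lame}
\nu_*\dvg z=-\cR H,\qquad
\nabla z=\cT H:=\frac1{\mu_*}\Big[\nabla^2\Delta^{-1}\Big(\frac{\mu_*+\lambda_*}{\nu_*}\,\cR H\Big)-\nabla\Delta^{-1}\dvg H\Big].
\end{equation}
The operators $\cR$ and $\cT$ are built from the operators $\partial_i\partial_j\Delta^{-1}$ and multiplications by piecewise constant functions. By Lemma~\ref{lem:riesz}, they are bounded on $L^2$, $L^6$, $Z$ and $Z^\alpha$.

In case (i) we have $\nabla z=\cT H+\cT\big((\bA-\bA_*)\nabla z\big)$. By \eqref{eq:product} and \eqref{eq:coef}, the operator $\cT(\bA-\bA_*)$ has norm $\lesssim\eta$ both on $L^2$ and on $E$. So $\nabla z$ is the sum of a Neumann series that converges in both spaces. This proves (i).

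For (ii), apply \eqref{eq:lame} to $H-\Gamma I_3$. As $\cR(\Gamma I_3)=\Gamma$, we find $\nu_*\dvg z-\Gamma=-\cR H$. Hence
\[
\dpt\Gamma+\frac{k_*}{\nu_*}\Gamma=g+\frac{k_*}{\nu_*}\cR H,\qquad \nabla z=\cT(H-\Gamma I_3).
\]
These two formulas define $\cQ$. The damping rate $k_*/\nu_*$ takes two positive values. So, with $\psi=\|(H,g)\|_E$,
\[
\|\Gamma(t)\|_E\lesssim e^{-\kappa t}\|\Gamma_0\|_E+\int_0^te^{-\kappa(t-\tau)}\psi(\tau)\,d\tau,\qquad \|Y(t)\|_E\lesssim\|\Gamma(t)\|_E+\psi(t).
\]
The $L^1$ and $L^\infty$ bounds in time follow at once. For the weighted bound, note that
\[
\omega(t)\lesssim(1+t-\tau)\big(\omega(\tau)+\mathbf 1_{\{\tau\le1\}}\big)\qquad\text{for }0<\tau<t.
\]
Young's inequality then bounds the $L^2_\omega$ norm of the convolution by $C\|\omega\psi\|_{L^2}+C\|\psi\|_{L^1}\lesssim\|\omega\psi\|_{L^2}$. \qed

\subsection{Proof of Lemma \ref{lem:linear}}
Set
\[
h=\|W\|_\infty,\qquad \cE=\|v\|_{H^1}^2+\|G\|_2^2,\qquad \cD=\|\nabla v\|_2^2+\|w\|_2^2 .
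\]
Since $W\in\cK$, we have $\|h\|_{L^1}+\|\sqrt t\,h\|_{L^2}\lesssim\eta$.

\subsubsection*{\textbf{Step 1: energy}}
Testing the two equations with $v$ and $G/k$ gives
\begin{equation}\label{eq:basic}
\frac12\frac d{dt}\int\Big(\rho_0|v|^2+\frac{G^2}k\Big)+\int\bA\nabla v:\nabla v=\frac12\int G^2\,\dpt\frac1k\lesssim h\|G\|_2^2 .
\end{equation}
This yields uniqueness. It also yields existence, by the Galerkin method for $v$, with $G$ obtained by integrating the second equation in time.

Next, $\|\dpt(GB)\|_2\lesssim\|\nabla v\|_2+h\|G\|_2$ is locally integrable on $[0,\infty)$. So Lemma~\ref{lem:lions} applies and gives
\[
\frac d{dt}\int\Big(\frac12\bA\nabla v-GB\Big):\nabla v+\int\rho_0|w|^2\lesssim\|\nabla v\|_2^2+h\,\cE .
\]
Add a large multiple of \eqref{eq:basic}. The quantity under the time derivative is then equivalent to $\cE$, and the term $\|\nabla v\|_2^2$ is absorbed. By Gr\"onwall's lemma,
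\begin{equation}\label{eq:energy}
\cE(t)+\int_{t'}^t\cD\,d\tau\lesssim\cE(t')\lesssim N_0^2\qquad(0\le t'\le t).
\end{equation}
From now on we fix $T<\infty$ and work on $(0,T)$. We bound everything in terms of the finite quantity
\[
\cI=\Big(\int_0^T(1+t)^{2\gamma}\cD\,dt\Big)^{1/2}.
\]
It will then remain to prove that $\cI\lesssim N_0$.

\subsubsection*{\textbf{Step 2: the acceleration}}
Differentiating the first equation in time gives
\begin{equation}\label{eq:w}
\rho_0\dpt w=\dvg(\bA\nabla w+R),\qquad R=(\dpt\bA)\nabla v-\dpt(GB),\qquad \|R\|_2\lesssim\|\nabla v\|_2+hN_0 .
\end{equation}
To justify this, observe that the difference quotients of $v$ in time solve an equation of the same form. Their source terms are bounded in $L^2_\loc((0,\infty);L^2)$, because $h\in L^2_\loc((0,\infty))$. The energy inequality with a cutoff in time then shows that $w\in L^2_\loc((0,\infty);H^1)$. Testing \eqref{eq:w} with $w$, we get
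\begin{equation}\label{eq:wenergy}
\frac d{dt}\int\rho_0|w|^2+\kappa\|\nabla w\|_2^2\lesssim\|R\|_2^2 .
\end{equation}
Multiply by $t$ and integrate. Since $w\in L^2(L^2)$, we have $\liminf_{t\to0}t\|w\|_2^2=0$. Hence
\begin{equation}\label{eq:wbound}
\sup_{(0,T)}t\|w\|_2^2+\int_0^Tt\|\nabla w\|_2^2\,dt\lesssim\cI^2+N_0^2 .
\end{equation}

\subsubsection*{\textbf{Step 3: H\"older norms}}
Since $\beta<1/4$, the inequalities of Sobolev, Morrey and Calder\'on--Zygmund give
\begin{equation}\label{eq:U}
\|U\|_6\lesssim\|w\|_2,\qquad \|U\|_Z\lesssim\|w\|_2+\|w\|_4\lesssim\|w\|_2+\|w\|_2^{1/4}\|\nabla w\|_2^{3/4}.
\end{equation}
The weight was chosen so that $\omega=\big((1+t)^\gamma\big)^{1/4}(\sqrt t)^{3/4}$. By \eqref{eq:wbound}, we therefore have $\|U\|_{L^2_\omega(0,T;Z)}\lesssim\cI+N_0$.

By Lemma~\ref{lem:holder}(ii) and \eqref{eq:coef}, the operator $V\mapsto\cQ(0;\Lambda V)$ has norm $\lesssim\eta$ on both $L^2_\omega(0,T;L^2)$ and $L^2_\omega(0,T;Z)$. We know that $V$ lies in the first space. Solving \eqref{eq:duhamel} by a Neumann series shows that it lies in the second, and
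\begin{equation}\label{eq:Vbound}
\|(V,U)\|_{L^2_\omega(0,T;Z)}+\|G\|_{L^\infty(0,T;Z)}\lesssim\cI+N_0 .
\end{equation}

\subsubsection*{\textbf{Step 4: low frequencies}}
Let $|g|_\low^2=\int_{|\xi|\le1}|\xi|^{-2s}|\widehat g|^2\,d\xi$. The embeddings $L^{p_0}\subset\dot H^{-s}$ and $L^{3/2}\subset\dot H^{-1/2}$, together with $s<3/2$, give
\begin{equation}\label{eq:low}
|g|_\low\lesssim\|g\|_{p_0},\qquad |\nabla g|_\low+|\nabla^2g|_\low\lesssim\|g\|_{3/2}.
\end{equation}
Let $\rho_+,k_+,\bA_+$ be the constant values of $\widetilde\rho(c_0),k_*,\bA_*$ outside $D_0$. Since $D_0$ is bounded, $\rho_0-\rho_+$, $\bA-\bA_+$ and $kB-k_+I_3$ have norm $\lesssim1$ in $L^2\cap L^\infty$. Put
\[
m=\rho_0v,\qquad z=v-m/\rho_+=(1-\rho_0/\rho_+)v .
\]
Then $\|z\|_{3/2}+\|z\|_2\lesssim\|v\|_6\lesssim\|\nabla v\|_2$, and \eqref{eq:linear} becomes
\begin{align*}
\dpt m-\rho_+^{-1}\dvg(\bA_+\nabla m)+\nabla G&=\dvg\big(\bA_+\nabla z+(\bA-\bA_+)\nabla v-G(B-I_3)\big),\\
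\dpt G+k_+\rho_+^{-1}\dvg m&=-k_+\dvg z-(kB-k_+I_3):\nabla v .
\end{align*}
By H\"older's inequality,
\[
\|(\bA-\bA_+)\nabla v\|_{3/2}+\|(kB-k_+I_3):\nabla v\|_{p_0}\lesssim\|\nabla v\|_2,\qquad \|G(B-I_3)\|_{3/2}\lesssim\eta\|G\|_6 .
\]
The left-hand sides of the two equations have constant coefficients. For each $\xi$, the corresponding homogeneous evolution does not increase $|\widehat m|^2/\rho_++|\widehat G|^2/k_+$. Thus Duhamel's formula, \eqref{eq:low} and \eqref{eq:Vbound} give
\begin{equation}\label{eq:N}
N:=\sup_{[0,T]}|(m,G)|_\low\lesssim N_0+\int_0^T\big(\|\nabla v\|_2+\eta\|G\|_6\big)\,dt\lesssim N_0+\int_0^T\|\nabla v\|_2\,dt+\eta\,\cI .
\end{equation}

\subsubsection*{\textbf{Step 5: decay}}
We claim that
\begin{equation}\label{eq:split}
\cE\lesssim(1+r^{-2})\cD+r^{2s}N^2\qquad\text{for all }r>0 .
\end{equation}
It suffices to treat $r\le1$. The frequencies $|\xi|\le r$ contribute at most $r^sN$ to $\|(m,G)\|_2$. For the other frequencies we use the identities
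\[
m=\rho_+(v-z),\qquad \nabla G=\dvg\big(\bA\nabla v-G(B-I_3)\big)-\rho_0w .
\]
They bound the contribution of $|\xi|>r$ by $Cr^{-1}\cD^{1/2}+C\eta\|G\|_2$. Absorbing the last term proves \eqref{eq:split}.

By Fubini's theorem and \eqref{eq:energy},
\[
\cI^2=\int_0^T\cD\,dt+2\gamma\int_0^T(1+t)^{2\gamma-1}\int_t^T\cD\,d\tau\,dt\lesssim N_0^2+\int_0^T(1+t)^{2\gamma-1}\cE\,dt .
\]
Insert \eqref{eq:split} with $r^2=L/(1+t)$, where $L\ge1$. Since $(1+t)^{2\gamma-1}\le L^{2\gamma-1}+L^{-1}(1+t)^{2\gamma}$ and $2\gamma<s$, we obtain
\[
\cI^2\lesssim L^{2\gamma-1}N_0^2+L^{-1}\cI^2+L^sN^2 .
\]
Fixing $L$ large gives $\cI\lesssim N_0+N$.

Finally, for any $t_0\ge1$, the Cauchy--Schwarz inequality on $(0,t_0)$ and on $(t_0,\infty)$ gives
\[
\int_0^T\|\nabla v\|_2\,dt\lesssim t_0^{1/2}N_0+t_0^{1/2-\gamma}\cI .
\]
With \eqref{eq:N}, we arrive at $\cI\lesssim t_0^{1/2}N_0+(t_0^{1/2-\gamma}+\eta)\cI$. As $\gamma>1/2$, we may fix $t_0$ large and take $\eta$ small to conclude that $\cI\lesssim N_0$, uniformly in $T$. The lemma now follows from \eqref{eq:energy}, \eqref{eq:wbound} and \eqref{eq:Vbound}. \qed

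\subsection{Proof of Lemma \ref{lem:higher}}
In this proof the constants may also depend on the data and on $\check\alpha$. We write $a=\check\alpha$. Now $h=\|\nabla v\|_\infty$, and $\|\nabla v\|_2\lesssim1$.

Apply Lemma~\ref{lem:holder}(i) to $\dvg(\bA\nabla v-GB-U)=0$ and use \eqref{eq:U}. For almost every $t$ we get
\begin{equation}\label{eq:h}
h\lesssim1+\|w\|_2+\|w\|_2^{1/4}\|\nabla w\|_2^{3/4},\qquad \|\nabla v\|_6\lesssim\|w\|_2+\|G\|_6 .
\end{equation}
Since $G=P(\varrho,c_0)-\widetilde P$, both $\bA$ and $GB$ are $W^{2,\infty}$ functions of $F$, uniformly in $y$. As $\dpt F=\nabla v$, the source in \eqref{eq:w} satisfies
\begin{equation}\label{eq:R}
|R|\lesssim(1+|\nabla v|)|\nabla v|,\qquad |\dpt R|\lesssim(1+|\nabla v|)\big(|\nabla w|+|\nabla v|^2\big).
\end{equation}
In particular $\|R\|_2\lesssim1+h$. By \eqref{eq:h} and Young's inequality, \eqref{eq:wenergy} becomes
\begin{equation}\label{eq:wenergy2}
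\frac d{dt}\int\rho_0|w|^2+\kappa\|\nabla w\|_2^2\lesssim1+\|w\|_2^2 .
\end{equation}

\subsubsection*{\textbf{Step 1: the initial layer}}
We show that
\begin{equation}\label{eq:layer}
\sup_{(0,1)}t^a\|w\|_2^2+\int_0^1\big(t^{a-1}\|w\|_2^2+t^a\|\nabla w\|_2^2\big)\,dt<\infty .
\end{equation}
For $a=1$ this is part of Lemma~\ref{lem:linear}, so let $0<a<1$. The function $z=v-u_0$ vanishes at $t=0$ and solves
\[
\rho_0\dpt z=\dvg(\bA\nabla z+\Pi_0+R_1),\qquad R_1=\bA\nabla u_0-GB-\Pi_0 .
\]
Here $R_1(0)=0$ and $\|\dpt R_1\|_2\lesssim1+h$. For $t\le1$, set $\zeta=\dvg\Pi_0$ and
\[
q(t)^2=\sup_{[0,t]}\|\nabla z\|_2^2+\int_0^t\|w\|_2^2\,d\tau,\qquad K(t)^2=\int\frac{|\widehat\zeta(\xi)|^2}{|\xi|^2+1/t}\,d\xi .
\]
For $\tau\le t$ we have $\|z(\tau)\|_2\le\sqrt t\,q(t)$. Hence $|\int\Pi_0:\nabla z(\tau)|\lesssim K(t)q(t)$ by Plancherel's theorem. Since also $\|(\dpt\bA)\nabla z\|_2\lesssim h$, Lemma~\ref{lem:lions} gives
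\[
q(t)\lesssim K(t)+\int_0^t(1+h)\,d\tau .
\]
Multiplying \eqref{eq:wenergy2} by $\tau$, we find $\int_0^t\tau\|\nabla w\|_2^2\,d\tau\lesssim q(t)^2+t^2$. By \eqref{eq:h}, $h\lesssim1+\tau^{-3/8}(\|w\|_2+\sqrt\tau\|\nabla w\|_2)$, and so
\[
\int_0^t(1+h)\,d\tau\lesssim t+t^{1/8}q(t).
\]
Therefore $\int_0^t\|w\|_2^2\,d\tau\le q(t)^2\lesssim K(t)^2+t^2$ for small $t$.

Multiply this inequality by $t^{a-2}$ and integrate near $t=0$. By scaling,
\[
\int_0^\infty t^{a-2}K(t)^2\,dt=C_a\|\zeta\|_{\dot H^{-a}}^2<\infty .
\]
Fubini's theorem thus gives $\int_0^1t^{a-1}\|w\|_2^2\,dt<\infty$. In particular $\liminf_{t\to0}t^a\|w\|_2^2=0$. Multiplying \eqref{eq:wenergy2} by $t^a$ and integrating, we obtain \eqref{eq:layer}.

\subsubsection*{\textbf{Step 2: the second time derivative}}
Let $b=\|\nabla w\|_2^2+\sigma^{-a}\|\nabla v\|_2^2$. By Lemma~\ref{lem:linear}, \eqref{eq:layer} and \eqref{eq:h},
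\begin{equation}\label{eq:b}
\|w\|_2^2\lesssim\sigma^{-a},\qquad \int_0^\infty\sigma^a(1+t)\,b\,dt<\infty,\qquad (1+h)^2\lesssim\sigma^{-a}+\|\nabla w\|_2^2 .
\end{equation}
With \eqref{eq:R}, this gives $\|R\|_2\lesssim\sqrt b$ and $\|\dpt R\|_2\lesssim(1+h)\sqrt b$. So $R\in W^{1,1}_\loc((0,\infty);L^2)$, and Lemma~\ref{lem:lions} applies to \eqref{eq:w} from almost every initial time.

For a large constant $L$, the quantity
\[
e=\int\Big(\frac12\bA\nabla w+R\Big):\nabla w+L\|R\|_2^2
\]
satisfies $\|\nabla w\|_2^2\lesssim e\lesssim b$, and
\[
\frac{de}{dt}+\int\rho_0|\dpt w|^2\lesssim(1+h)\,b\lesssim he+b+\sigma^{-a}h\|\nabla v\|_2^2 .
\]
Multiplying by $\phi=t\sigma^a$, we get
\[
\frac d{dt}(\phi e)+\phi\int\rho_0|\dpt w|^2\lesssim h\,\phi e+\sigma^a(1+t)\,b+th^2+t\|\nabla v\|_2^2 .
\]
The function $h$ and the last three terms are integrable on $(0,\infty)$. Also $\liminf_{t\to0}\phi e=0$, by \eqref{eq:b}. Gr\"onwall's lemma now shows that $\phi\|\nabla w\|_2^2$ is bounded and that $\phi\|\dpt w\|_2^2$ is integrable. Together with \eqref{eq:b}, this proves the first assertion of the lemma. It also gives $\phi(1+h)^2\lesssim1+t$, so $h$ is bounded on $(1,\infty)$.

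\subsubsection*{\textbf{Step 3: the bound on $U$}}
Set $U_1=\nabla\Delta^{-1}\dvg(\bA\nabla w+R)$. By \eqref{eq:w}, $\|U_1\|_6\lesssim\|\dpt w\|_2$. Apply Lemma~\ref{lem:holder}(i) to $\dvg(\bA\nabla w+R-U_1)=0$, and use \eqref{eq:R} and \eqref{eq:h}:
\[
\|\nabla w\|_6\lesssim\|\dpt w\|_2+(1+h)\big(\|w\|_2+\|G\|_6\big).
\]
By Lemma~\ref{lem:linear}, $(1+t)(\|w\|_2^2+\|G\|_6^2)$ is integrable. Hence $\sqrt\phi\,\|\nabla w\|_6\in L^2(0,\infty)$. By \eqref{eq:layer} and Lemma~\ref{lem:linear}, we also have $\sigma^{(a-1)/2}(1+t)^\gamma\|w\|_2\in L^2(0,\infty)$.

The Gagliardo--Nirenberg inequality reads
\[
\|w\|_{3/(1-\alpha)}\lesssim\|w\|_2^{1-\theta}\|\nabla w\|_6^\theta,\qquad \theta=\frac{1+2\alpha}4 .
\]
It follows that $\omega_1\|w\|_{3/(1-\alpha)}\in L^2(0,\infty)$, where $\omega_1=\big(\sigma^{(a-1)/2}(1+t)^\gamma\big)^{1-\theta}\phi^{\theta/2}$. Near $0$, this weight behaves like $t^{(2a+2\alpha-1)/4}$, and the exponent is less than $1/2$ because $a+\alpha<3/2$. Near infinity, it behaves like $t^{\gamma(1-\theta)+\theta/2}$, and the exponent is greater than $1/2$. Thus $1/\omega_1\in L^2(0,\infty)$ and $w\in L^1(L^{3/(1-\alpha)})$.

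Finally, Morrey's inequality gives $\|U\|_{Z^\alpha}\lesssim\|w\|_2+\|w\|_{3/(1-\alpha)}$, which is integrable. \qed

\section{Proof of the main result}\label{sec:final}

\subsection{Construction of the solution}\label{sec:construction}
We first check \eqref{eq:standing}. Let $g$ be $G_0$ or $\rho_0-\widetilde\rho(c_0)$. Then $[g]_\alpha\lesssim1$ and $\|g\|_2\lesssim\sqrt\epsilon$. Averaging over the part of a ball of radius $r\le1$ that lies on the same side of $\Sigma_0$ as its center, we find
\[
\|g\|_\infty\lesssim r^\alpha+r^{-3/2}\sqrt\epsilon .
\]
Moreover, $[g]_\beta\lesssim\|g\|_\infty^{3/4}[g]_\alpha^{1/4}$. Hence $N_0\le\eta^2$ if $\epsilon$ is small enough. Taking $\epsilon'=\eta/2$, we also get
\[
|\mu(\widetilde\rho(1),1)-\mu(\widetilde\rho(0),0)|\le\epsilon'+CN_0\le\eta .
\]

Since $CN_0\le C\eta^2\le\eta$, Lemma~\ref{lem:linear} shows that $W\mapsto\nabla v$ maps $\cK$ into itself. Let $W_1,W_2\in\cK$, and let $\delta$ denote the difference between quantities with index $1$ and index $2$. Then
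\begin{align*}
\rho_0\dpt\delta v&=\dvg\big(\bA_1\nabla\delta v-\delta G\,B_1+\delta\bA\,\nabla v_2-G_2\,\delta B\big),\\
\dpt\delta G&=-k_1B_1:\nabla\delta v-\delta(kB):\nabla v_2 .
\end{align*}
Test these equations with $\delta v$ and $\delta G$. Since $\|\delta F(t)\|_2^2\le t\int_0^t\|\delta W\|_2^2$, we obtain
\[
\frac d{dt}\int\big(\rho_0|\delta v|^2+|\delta G|^2\big)+\kappa\|\nabla\delta v\|_2^2\lesssim\|\delta G\|_2^2+t\|V_2\|_\infty^2\int_0^t\|\delta W\|_2^2 .
\]
By Gr\"onwall's lemma, there is a constant $C_1$ such that
\begin{equation}\label{eq:contraction}
e^{-C_1t}\int_0^t\|\nabla\delta v\|_2^2\lesssim\int_0^t\tau\|V_2(\tau)\|_\infty^2\Big(e^{-C_1\tau}\int_0^\tau\|\delta W\|_2^2\Big)\,d\tau .
\end{equation}
Lemma~\ref{lem:linear} gives $\int_0^\infty\tau\|V_2\|_\infty^2\,d\tau\lesssim N_0^2$. So $W\mapsto\nabla v$ is a contraction for the distance
\[
\sup_{t>0}\Big(e^{-C_1t}\int_0^t\|\delta W\|_2^2\Big)^{1/2}.
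\]
By Fatou's lemma, $\cK$ is complete for this distance. From now on, $(v,G)$ is the solution corresponding to the fixed point $W=\nabla v$. Lemmas~\ref{lem:linear} and~\ref{lem:higher} apply to it.

\subsection{Recovery of the exponent $\alpha$}
Keep $U$ fixed and put $V^0=\cQ(G_0;-U,0)$. The three lemmas of Section~\ref{sec:statements} give $\|V^0\|_{L^1(Z)}\lesssim N_0$ and $V^0\in L^1(Z^\alpha)$. For $V'=(W',G')$ in the ball $\|V'\|_{L^1(Z)}\le\eta$, define
\[
\Theta(V')=V^0+\cQ\big(0;\Lambda[W']V'\big).
\]
By Lemma~\ref{lem:holder}(ii), \eqref{eq:product} and \eqref{eq:coef}, any $V'$ and $V''$ in this ball satisfy
\begin{align*}
\|\Theta(V')\|_{L^1(Z)}&\le C(N_0+\eta^2)\le\eta,\\
\|\Theta(V')-\Theta(V'')\|_{L^1(L^6)}&\le C\eta\,\|V'-V''\|_{L^1(L^6)},\\
\|\Theta(V')\|_{L^1(Z^\alpha)}&\le\|V^0\|_{L^1(Z^\alpha)}+C\eta\big(1+\|V'\|_{L^1(Z^\alpha)}\big).
\end{align*}
The pair $V$ lies in the ball, and $\Theta(V)=V$ by \eqref{eq:duhamel}. If $C\eta\le1/2$, the iterates $\Theta^n(0)$ therefore converge to $V$ in $L^1(L^6)$ and stay bounded in $L^1(Z^\alpha)$. By Fatou's lemma,
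\begin{equation}\label{eq:alpha}
\nabla v\in L^1(Z^\alpha),\qquad\text{and hence}\qquad \sup_{t\ge0}\|(F,F^{-1},\varrho)(t)\|_{\cC^\alpha_\pw}<\infty .
\end{equation}

\subsection{Return to Eulerian coordinates and uniqueness}\label{sec:euler}
Let $X(t,y)=y+\int_0^tv(\tau,y)\,d\tau$. Then $\nabla X=F$ and $\|F-I_3\|_\infty\lesssim\eta$. So $X(t)$ is a bi-Lipschitz homeomorphism of $\R^3$, uniformly in $t$. Define $(c,\rho,u)$ by
\[
(c,\rho,u)\circ X=(c_0,\varrho,v).
\]
Then $X$ is the flow of $u$. We have $\rho\,dx=\rho_0\,dy$ and $(\Pi\circ X)B=\bA\nabla v-GB$. For a test function $\varphi$,
\[
\dpt(\varphi\circ X)=\dot\varphi\circ X,\qquad \nabla(\varphi\circ X)=(\nabla\varphi\circ X)F .
\]
By mollification, the weak formulations extend to compactly supported test functions that are Lipschitz in space and have time derivative in $L^1(L^\infty)$. The change of variables $x=X(t,y)$ therefore turns \eqref{eq:linear} into the momentum equation. The first two equations of \eqref{eq:system} hold because $c\circ X$ and $J\,\rho\circ X$ do not depend on time. Thus $(c,\rho,u)$ is a weak solution. Furthermore,
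\[
\nabla u\circ X=\nabla v\,F^{-1},\qquad \dot u\circ X=w,\qquad \nabla\dot u\circ X=\nabla w\,F^{-1},\qquad \ddot u\circ X=\dpt w .
\]
So (a) follows from Lemmas~\ref{lem:linear} and~\ref{lem:higher}. By \eqref{eq:alpha}, $X(t)$ is a $\cC^{1+\alpha}$ diffeomorphism of $\overline{D_0}$ onto its image, with bounds independent of $t$. This fact and \eqref{eq:alpha} give (b).

To prove (c), let $(c_1,\rho_1,u_1)$ be another solution in the stated class. Then $u_1\in L^1(0,T;W^{1,\infty})$ for every $T$, so it has a bi-Lipschitz flow $X_1$. The method of characteristics gives $c_1\circ X_1=c_0$ and $\rho_1\circ X_1=\rho_0/\det\nabla X_1$. Reversing the change of variables, we see that $v_1=u_1\circ X_1$ and $G_1=P(\rho_1,c_1)\circ X_1-\widetilde P$ solve \eqref{eq:linear} with $W_1=\nabla v_1$. This field belongs to $L^2(0,T;L^2)\cap L^1(0,T;L^\infty)$ for every $T$.

Let $t_*\ge0$ be the largest time such that $\nabla v_1=\nabla v$ on $(0,t_*)$, and suppose that $t_*<\infty$. Then $\|F_1-I_3\|_\infty\lesssim\eta$ on $[0,T]$ for some $T>t_*$. This is the only smallness of $W_1$ used in the proof of \eqref{eq:contraction}. So \eqref{eq:contraction} holds on $[0,T]$, with $v_2=v$ and $\delta W=\nabla\delta v$. Gr\"onwall's lemma gives $\nabla\delta v=0$ on $(0,T)$, which is a contradiction. Hence $v_1=v$, and the two solutions coincide.

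\subsection{Decay of the jumps}\label{sec:jumps}
Assume \eqref{eq:structure}. The constants may now depend on $\Psi_P,\Psi_\mu,\Psi_\lambda$ and on the data. The two sets $f([1/(2M),2M],c)$, for $c=0,1$, are intervals containing $0$. On their union, $\Psi_P'=\rho\,\partial_\rho P/\nu\ge\kappa$. Therefore
\begin{equation}\label{eq:jumpcompare}
\jump P\jump f\ge\kappa\jump f^2,\qquad |\jump P|+|\jump\mu|+|\jump\lambda|\lesssim|\jump f| .
\end{equation}
Let $n$ be a unit normal to $\partial D(t)$. For almost every $t$, the velocity is continuous and piecewise $\cC^1$, so $\jump{\nabla u}=\mathbf a\otimes n$ for some vector $\mathbf a$. Also, $\Pi$ is piecewise continuous and $\dvg\Pi=\rho\dot u\in L^2$, so $\jump\Pi n=0$. Written out, this is
\[
\mu^+\mathbf a+(\mu^++\lambda^+)(\mathbf a\cdot n)n=\jump P\,n-2\jump\mu(\D u)^-n-\jump\lambda(\dvg u)^-n .
\]
Taking the scalar product with $\mathbf a$ and using \eqref{eq:jumpcompare}, we get
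\begin{equation}\label{eq:jumpgrad}
|\jump{\nabla u}|\lesssim(1+\|\nabla u\|_\infty)\,|\jump f| .
\end{equation}
The tangential divergence $\dvg_\Sigma u=\dvg u-n\cdot(\nabla u)n$ has no jump. So $n\cdot\jump\Pi n=0$ reads $\jump{\nu\dvg u}=\jump P+2\jump\mu\dvg_\Sigma u$. The mass equation gives $\dot f=-\nu\dvg u$. Hence, along a trajectory on the interface,
\[
\frac d{dt}\jump f=-\jump P-2\jump\mu\dvg_\Sigma u .
\]
By \eqref{eq:jumpcompare} and Gr\"onwall's lemma,
\[
|\jump f(t)|\le|\jump f(0)|\exp\Big(-\kappa t+C\int_0^\infty\|\nabla u\|_\infty\,d\tau\Big)\lesssim e^{-\kappa t}.
\]
By Lemma~\ref{lem:higher}, $\nabla u$ is bounded for $t\ge1$. So \eqref{eq:jumpcompare} and \eqref{eq:jumpgrad} give (d). The proof of Theorem~\ref{th:main} is complete. \qed

\appendix
\section{Two classical tools}\label{sec:appendix}

We quote the following result \cite[Main Lemma]{MOV}. Let $0<\theta<1$, and let $D\subset\R^3$ be a bounded domain of class $\cC^{1+\theta}$. Let $\Omega$ be an even kernel that is homogeneous of degree $-3$, smooth away from the origin, and of mean zero on the unit sphere. Then
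\begin{equation}\label{eq:MOV}
\big\|\mathrm{p.v.}\,\Omega*(\mathbf 1_Dg)\big\|_{\cC^\theta_{\pw,\partial D}}\le C(\Omega,D,\theta)\,\|g\|_{\cC^\theta(D)} .
\end{equation}

\begin{lemma}\label{lem:riesz}
For $0<\theta\le\alpha$, the operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $Z^\theta$.
\end{lemma}

\begin{proof}
Each of them is a multiple of the identity plus a convolution of the above kind. Given $g\in Z^\theta$, extend its restriction to $\R^3\setminus\overline{D_0}$ to a function $g_1\in L^6\cap\cC^\theta(\R^3)$ of norm at most $C\|g\|_{Z^\theta}$. Then $g=g_1+\mathbf 1_{D_0}(g-g_1)$. The first term is handled by the Schauder estimate on $\R^3$, and the second by \eqref{eq:MOV}. The $L^6$ bound is the Calder\'on--Zygmund theorem.
\end{proof}

The second tool is the usual regularity statement in the variational theory of J.-L. Lions; see \cite[Chapter XVIII]{DL} for that theory.

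\begin{lemma}\label{lem:lions}
Let $\bA$ be the tensor associated with some $W\in\cK$, and let $R\in W^{1,1}(t_0,t_1;L^2)$. Suppose that $z\in L^2(t_0,t_1;H^1)$ solves $\rho_0\dpt z=\dvg(\bA\nabla z+R)$ and that $z(t_0)\in H^1$. Then $z\in L^\infty(t_0,t_1;H^1)$ and $\dpt z\in L^2(t_0,t_1;L^2)$. Moreover, $\Phi=\int(\frac12\bA\nabla z+R):\nabla z$ satisfies, for $t_0\le t'\le t\le t_1$,
\[
\Phi(t)+\int_{t'}^t\!\int\rho_0|\dpt z|^2\le\Phi(t')+\int_{t'}^t\!\int\Big(\frac12(\dpt\bA)\nabla z+\dpt R\Big):\nabla z .
\]
\end{lemma}

\begin{proof}
Take Galerkin approximations $z^n$ in subspaces of $H^1$ that contain $z(t_0)$. They converge to $z$ in $L^2(t_0,t_1;H^1)$. Since $\bA$ is symmetric, testing with $\dpt z^n$ gives the stated relation for $z^n$, with equality. As $\|\dpt\bA\|_\infty$ and $\|\dpt R\|_2$ are integrable, Gr\"onwall's lemma bounds $z^n$ in $L^\infty(t_0,t_1;H^1)$ and $\dpt z^n$ in $L^2(t_0,t_1;L^2)$.

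For $t'=t_0$, we pass to the limit along a subsequence. We use weak lower semicontinuity on the left and dominated convergence on the right. Since $z(t')\in H^1$ for every $t'$, the argument can be restarted at any $t'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dan} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier 64 (2014), 753--791.

\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, \emph{A well-posedness result for viscous compressible fluids with only bounded density}, Anal. PDE 13 (2020), 275--316.

\bibitem{DT} R. Danchin and P. Tolksdorf, \emph{Critical regularity issues for the compressible Navier--Stokes system in bounded domains}, arXiv:2201.03823.

\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 5, Springer, 1992.

\bibitem{FM} F. Fanelli and M. E. Mart\'inez-Martini, \emph{Local well-posedness for viscous heat-conducting fluids with discontinuous densities}, arXiv:2611.11661.

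\bibitem{GG} F. Gancedo and E. Garc\'ia-Ju\'arez, \emph{Quantitative H\"older estimates for even singular integral operators on patches}, arXiv:2109.08762.

\bibitem{GW} Y. Guo and Y. Wang, \emph{Decay of dissipative equations and negative Sobolev spaces}, Comm. Partial Differential Equations 37 (2012), 2165--2208.

\bibitem{Hoff95} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.

\bibitem{Hoff02} D. Hoff, \emph{Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions}, Comm. Pure Appl. Math. 55 (2002), 1365--1407.

\bibitem{HW} X. Hu and G. Wu, \emph{Optimal decay rates of isentropic compressible Navier--Stokes equations with discontinuous initial data}, J. Differential Equations 269 (2020), 8132--8172.

\bibitem{JTW} J. Jang, I. Tice and Y. Wang, \emph{The compressible viscous surface-internal wave problem: stability and vanishing surface tension limit}, Comm. Math. Phys. 343 (2016), 1039--1113.

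\bibitem{LZ} X. Liao and S. M. Zodji, \emph{Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density}, arXiv:2405.11900.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{MOV} J. Mateu, J. Orobitg and J. Verdera, \emph{Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings}, J. Math. Pures Appl. 91 (2009), 402--431; arXiv:0802.1185.

\bibitem{Sch} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. 88 (1985), 209--222.

\bibitem{Tani} A. Tani, \emph{Two-phase free boundary problem for compressible viscous fluid motion}, J. Math. Kyoto Univ. 24 (1984), 243--267.

\bibitem{VWY} A. Vasseur, H. Wen and C. Yu, \emph{Global weak solution to the viscous two-fluid model with finite energy}, J. Math. Pures Appl. 125 (2019), 247--282.

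\bibitem{Z1} S. M. Zodji, \emph{A well-posedness result for the compressible two-fluid model with density-dependent viscosity}, arXiv:2310.12525.

\bibitem{Z2} S. M. Zodji, \emph{Discontinuous solutions for the Navier--Stokes equations with density-dependent viscosity}, arXiv:2312.07578.

\bibitem{Z3} M. Zodji, \emph{Global-in-time discontinuous solutions for the two-phase model of compressible fluids with density-dependent viscosity}, arXiv:2510.11383.

\end{thebibliography}

\end{document}
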